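\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newcommand{\disc}{{\rm disc}}
\newcommand{\Ex}{\mathbb{E}}
\def\endpf{\hfill$\square$\bigskip}

\begin{document}
\title{Sharp bounds for quasi-randomness from the copies of a fixed graph in equicardinal sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $H$ have $h$ vertices, $r\ge1$ edges and clique number $\omega$. Yuster proved that a graph is $p$-quasi-random if every set $U$ of $\alpha n$ vertices spans $(p^r+o(1))|U|^h$ copies of $H$. We prove a quantitative version that is sharp in the error, the density and the set size simultaneously. If the counts are $(p^r\pm\delta)|U|^h$, and $\delta$ is below a threshold polynomial in $p$ and $1-\alpha$, then the edge discrepancy is
$$
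O_H\left(\frac{\delta}{p^{r-1}}\left(\frac1{(1-\alpha)^2}+\frac1{p^{\omega-2}(1-\alpha)}\right)\right).
$$
For every $H$, $p$ and $\alpha\ge1/2$, the coefficient of $\delta$ is best possible up to a factor depending only on $H$. It follows that the constant in Yue's recent linear form of the Simonovits--S\'os theorem is polynomial in $1/p$.
\end{abstract}

\section{Introduction}

A large graph of density $p$ is called quasi-random if its edges are distributed as in the random graph $G(n,p)$. The notion goes back to Thomason \cite{Th} and to Chung, Graham and Wilson \cite{CGW}, who showed that many apparently different conditions are equivalent to it. Once such an equivalence is known, one may ask how much accuracy is lost in passing from one condition to the other. We study this question for subgraph counts in sets of one prescribed size.

Throughout, $H$ is a graph with $h$ vertices, $r\ge1$ edges and clique number $\omega$, and $0<p,\alpha<1$. We put $\beta=1-\alpha$. For an $n$-vertex graph $G$ and $U\subseteq V(G)$, let $H[U]$ be the number of labeled, not necessarily induced, copies of $H$ inside $U$, and let $e(U)$ be the number of edges inside $U$. The {\em discrepancy} of $G$ is
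$$
\disc_p(G)=n^{-2}\max_U\left|e(U)-\tfrac12p|U|^2\right|.
$$
A graph sequence is $p$-quasi-random when its discrepancy tends to $0$.

Simonovits and S\'os \cite{SS} proved that a sequence is $p$-quasi-random if $H[U]=p^r|U|^h+o(n^h)$ for all $U$. Shapira \cite{Sh} showed that sets of size $n/(h+1)$ suffice, and Yuster \cite{Yu} showed that sets of size $\alpha n$ suffice for any fixed $\alpha$. The following definition lets us state his theorem and discuss its quantitative forms.

\begin{definition}
A graph $G$ satisfies ${\cal P}_{H,\alpha}(\delta)$ if $|H[U]-p^r|U|^h|\le\delta|U|^h$ for every $U\subseteq V(G)$ of size $\lfloor\alpha n\rfloor$. For $\delta>0$, let $\epsilon_H(p,\alpha,\delta)$ be the upper limit, as $n\to\infty$, of the largest value of $\disc_p(G)$ among $n$-vertex graphs satisfying ${\cal P}_{H,\alpha}(\delta)$.
\end{definition}

\begin{theo}[Yuster \cite{Yu}]\label{t-yu}
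For fixed $H$, $p$ and $\alpha$, we have $\epsilon_H(p,\alpha,\delta)\to0$ as $\delta\to0$.
\end{theo}

Yuster's proof is a reduction to the Simonovits--S\'os theorem, so bounds for that theorem carry over. The proof in \cite{SS} uses the regularity lemma and gives tower-type bounds. Conlon, Fox and Sudakov \cite{CFS} obtained discrepancy $O_H(p^{-2h^2}\delta)$ when $H$ is a clique. For general $H$ they obtained a power of $\delta$ whose exponent depends on $p$, and conjectured a linear bound. He \cite{He} proved the bound $O_H(p^{-3r}\delta)$ under a stronger hypothesis, in which each vertex of $H$ is confined to a set of its own.

Yue \cite{Yue} recently proved the conjecture. Combined with Yuster's reduction, this gives $\epsilon_H(p,\alpha,\delta)\le C(H,p,\alpha)\delta$, the best previous bound that we know of for general $H$. Yue's constant is $O_H(p^{-6r})$ for graphs already known to have small discrepancy. To reach that range he uses the qualitative theorem, and he points out that his proof gives no bound polynomial in $1/p$.

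Our main result determines the order of the best constant for small $\delta$, and shows that polynomially small $\delta$ is small enough.

\begin{theo}\label{t-main}
For every $H$ there are constants $C$ and $D$, with $D$ bounded by a fixed polynomial in $h$, such that the following hold for all $0<p,\alpha<1$. Put
$$
\Lambda=\frac1{p^{r-1}}\left(\frac1{\beta^2}+\frac1{p^{\omega-2}\beta}\right).
$$
\begin{itemize}
\item[(i)] If $0<\delta\le p^D\beta^h/C$, then $\epsilon_H(p,\alpha,\delta)\le C\Lambda\delta$.
\item[(ii)] There are arbitrarily small $\delta>0$ with $\epsilon_H(p,\alpha,\delta)\ge\alpha^h\Lambda\delta/C$.
\end{itemize}
\end{theo}

For $\alpha\ge1/2$ the two bounds differ by a factor depending only on $H$. Since the discrepancy is at most $1$, part (i) also gives, after enlarging $C$ and $D$,
$$
\epsilon_H(p,\alpha,\delta)\le Cp^{-D}\beta^{-h}\delta\qquad\mbox{for all }\delta>0 .
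$$
By Lemma \ref{l-red} below, the case $\alpha=1/2$ is equivalent, for large $n$ and up to constants, to the condition on all subsets. So the constant in the linear Simonovits--S\'os theorem is polynomial in $1/p$, and for small $\delta$ its exact order is $p^{3-r-\omega}$.

Some restriction on $\delta$ in terms of $p$ is necessary in (i). For $H=C_5$, $\alpha=1/2$ and small $p$, the graph $K_{n/2,n/2}$ satisfies ${\cal P}_{H,\alpha}(p^r)$ and has discrepancy close to $1/4$, whereas $\Lambda p^r=O(p)$. We do not determine the best $D$, nor the sharp bound when $\alpha$ and $p$ both tend to $0$. The restriction in terms of $\beta$ is also necessary, and for fixed $p$ we locate it up to a constant factor.

\begin{theo}\label{t-thr}
For every $H$ and $p$ there are an integer $2\le\ell\le h$ and constants $c,C>0$ such that, uniformly for $1/2\le\alpha<1$,
$$
\epsilon_H(p,\alpha,\delta)=
\begin{cases}
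\Theta_{H,p}(\delta/\beta^2)&\mbox{if }0<\delta\le c\beta^\ell,\\
\Theta_{H,p}(1)&\mbox{if }\delta\ge C\beta^\ell.
\end{cases}
$$
For cliques $\ell=2$. For $H=K_{1,3}$ and $p\le1/2$ we have $\ell=h=4$.
\end{theo}

The proof of Theorem \ref{t-main}(i) has a global part and a local part. The global part shows, with polynomial losses, that the discrepancy is small. It borrows from the clique case of \cite{CFS} the idea of comparing two vertices that extend the same $h-1$ others. The local part follows the plan of Yue \cite{Yue}: expand around the constant kernel, invert the single-edge terms, and discard all terms other than stars and cliques by Grothendieck's inequality. The separate treatment of stars appears already in Lov\'asz \cite{Lo1}, and gluing a further graph onto an edge of a clique is a form of Yue's edge substitution. The sharp constant comes from a pointwise estimate for the stars and a sparse form of Grothendieck's inequality. The lower bound uses orthogonality graphs over finite fields, a standard source of pseudo-random graphs with unusual clique counts (see \cite{BIP}).

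\section{Proof of the main result}

In this section we prove Theorem \ref{t-main}(i). Deleting the isolated vertices of $H$ changes $H[U]/|U|^h$ by a factor $1+o(1)$, so from now on we assume that there are none.

Constants in $O(\cdot)$ depend only on $H$. We write $X\preceq Y$, $Y\succeq X$ or $X=O^*(Y)$ if $|X|\le Cp^{-D}Y$, where $C$ depends only on $H$ and $D$ is bounded by a fixed polynomial in $h$. A quantity is {\em small} if it is at most $p^D/C$ for sufficiently large constants of this kind. The exponents below arise from one another by a bounded number of additions and multiplications by polynomials in $h$, so they remain polynomial.

A {\em test function} is a measurable map $[0,1]\to[-1,1]$. For a bounded function $Z$ on $[0,1]^k$, put
$$
Z[g_1,\ldots,g_k]=\int Z(x_1,\ldots,x_k)\prod_ig_i(x_i),\qquad
\|Z\|=\sup|Z[g_1,\ldots,g_k]|,
$$
where the supremum is over test functions. For $k=2$ we write $(Zg)(x)=\int Z(x,y)g(y)\,dy$, so $\|Zg\|_1\le\|Z\|$ for every test function $g$. Fixing all variables but two gives the usual counting principle:
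\begin{itemize}
\item[$(\star)$] If an integrand is a product of $Z(x_i,x_j)$ and of factors each of which omits $x_i$ or $x_j$, then the absolute value of the integral is at most $\|Z\|$ times the product of the supremum norms of those factors.
\end{itemize}
We also use Grothendieck's inequality (see \cite{AN}): for bounded measurable maps $\varphi,\varphi'$ from $[0,1]$ to a real Hilbert space,
\begin{equation}\label{e-gro}
\left|\int Z(x,y)\langle\varphi(x),\varphi'(y)\rangle\right|\le2\|Z\|\sup|\varphi|\sup|\varphi'| .
\end{equation}

A {\em graphon} is a symmetric measurable function $W:[0,1]^2\to[0,1]$. Given $W$, define $w=W/p$, $f=w-1$ and
$$
S_w(x_1,\ldots,x_h)=\frac1{h!}\sum_\sigma\prod_{ij\in E(H)}w(x_{\sigma(i)},x_{\sigma(j)}),\qquad\Phi=S_w-1,
$$
where $\sigma$ runs over all permutations. Note that $f\ge-1$ and $|f|\le1/p$. Let $\Phi_j$ be obtained from $\Phi$ by integrating out all but $j$ variables. A graph $G$ is identified with the $\{0,1\}$-valued graphon given by its adjacency matrix, and then $\disc_p(G)\le p\|f\|/2$.

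The upper bound follows from three lemmas. The first is a form of Yuster's interpolation argument.

\begin{lemma}\label{l-red}
Let $G$ satisfy ${\cal P}_{H,\alpha}(\delta)$, with $n$ sufficiently large. If $j\le h$ and $g_1,\ldots,g_j$ are test functions with $\|g_i\|_1\le\beta$, then $\Phi_j[g_1,\ldots,g_j]=O(\delta p^{-r})$. In particular, $\|\Phi_j\|=O(\delta p^{-r}\beta^{-j})$.
\end{lemma}

\begin{lemma}\label{l-glob}
If $W$ is $\{0,1\}$-valued, then $\|f\|\preceq\|\Phi\|^{1/4}$.
\end{lemma}

\begin{lemma}\label{l-loc}
Suppose that $\|f\|$ is small, and that $|\Phi_2[a,b]|\le\eta$ for all test functions $a,b$ with $\|a\|_1,\|b\|_1\le\beta$. Then $\|f\|=O\big(\eta(\beta^{-2}+p^{2-\omega}\beta^{-1})\big)$.
\end{lemma}

Indeed, if $\delta\le p^D\beta^h/C$ for suitable $C$ and $D$, then Lemmas \ref{l-red} and \ref{l-glob} show that $\|f\|$ is small. Lemma \ref{l-loc} then applies with $\eta=O(\delta p^{-r})$ and gives $\disc_p(G)=O(\Lambda\delta)$. It remains to prove the lemmas.

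\bigskip\noindent{\bf Proof of Lemma \ref{l-red}:}
Let $k=\lfloor\alpha n\rfloor$. If $|U|\ge k$, then $H[U]/\binom{|U|}h$ is the average of $H[U']/\binom kh$ over the $k$-subsets $U'$ of $U$. Hence $|H[U]-p^r|U|^h|\le(\delta+o(1))n^h$. Adding a few vertices extends this to all $U$ with $|U|\ge k-n^{2/3}$.

Let $0\le u\le1$ and $\int u\ge\alpha$. Put each vertex into a random set $U$ independently, with probability equal to the mean of $u$ on its interval. Then $|U|\ge k-n^{2/3}$ with probability $1-o(1)$, and the expectation of $H[U]-p^r|U|^h$ is $p^rn^h\Phi[u,\ldots,u]+O(n^{h-1})$. So for large $n$, uniformly in $u$,
$$
|\Phi[u,\ldots,u]|\le2\delta p^{-r}.
$$
By taking positive and negative parts we may assume that $g_i\ge0$. Substitute $u=1-\sum t_ig_i$ with $0\le t_i\le1/h$. We obtain a polynomial in $t_1,\ldots,t_j$ of degree at most $h$ that is bounded by $2\delta p^{-r}$ on a fixed cube, so its coefficients are $O(\delta p^{-r})$. The coefficient of $t_1\cdots t_j$ is $(-1)^j\frac{h!}{(h-j)!}\Phi_j[g_1,\ldots,g_j]$. For the last assertion, multiply arbitrary test functions by $\beta$.
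\endpf

\noindent{\bf Proof of Lemma \ref{l-glob}:}
Put $\theta=\|\Phi\|$. Since $\|f\|\le1/p$, we may assume that $\theta$ is small.

Call a function {\em tame} if it has the form $\int\prod_ig_{i,z}(x_i)\,d\nu(z)$, where the $g_{i,z}$ are test functions and the signed measure $\nu$ has total variation $O^*(1)$. Sums of $O(1)$ tame functions and products of $O(h^2)$ tame functions, with an absolute constant in the latter bound, are tame. If $Y$ is tame, then $\int\Phi Y=O^*(\theta)$. Similarly, a tame factor may be inserted in $(\star)$ at the cost of a factor $O^*(1)$.

For distinct $i,j\in V(H)$, let $R_{ij}(x_i,x_j)$ be the integral, over the other $h-2$ variables, of the product of $w(x_k,x_l)$ over all edges $kl\ne ij$ of $H$. This function is tame. Summing over ordered pairs, we have
\begin{equation}\label{e-KL}
\Phi_2=wK-L,\qquad K=\sum_{ij\in E(H)}\frac{R_{ij}}{h(h-1)},\qquad L=1-\sum_{ij\notin E(H)}\frac{R_{ij}}{h(h-1)} .
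\end{equation}
Here $K$ and $L$ are symmetric and tame, $K\ge0$, $L\le1$ and $\|wK-L\|\le\theta$. The plan is to use $L/K$ as a substitute for $w$ that can be controlled pointwise.

\medskip\noindent{\em Step 1: positivity.}
Call a symmetric set $\Gamma\subseteq[0,1]^2$ {\em $\rho$-spread} if, for every set $B$ of positive measure $|B|$, the points $v$ with $|\Gamma(v)\cap B|<\rho|B|$ have measure $O^*(\theta|B|^{-h})$. Here $\Gamma(v)$ is the neighborhood of $v$. We record two consequences of being $\rho$-spread with $\rho\succeq1$.
\begin{itemize}
\item[(a)] All pairs $(v,v')$ outside a set of measure $O^*(\theta)$ satisfy $|\Gamma(v)\cap\Gamma(v')|\ge\rho^2$.
\item[(b)] If $|B|\succeq1$ and $j\le h$, then the $j$-tuples in $B^j$ that form $\Gamma$-cliques have measure at least $\prod_{i=0}^{j-1}(\rho^i|B|/2)\succeq1$.
\end{itemize}
For (a), apply the definition to $[0,1]$ and then to $\Gamma(v)$. For (b), choose the points one at a time. Since $\theta$ is small, at least half of the current candidates keep a fraction $\rho$ of the candidates as neighbors.

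The set $\Gamma=\{W=1\}$ is $\rho$-spread with $\rho=p^r/2$. Indeed, if $|\Gamma(v)\cap B|<\rho|B|$, then $\int_{B^{h-1}}S_w(v,\cdot)\le|B|^{h-1}/2$, because $H$ has no isolated vertices. Such points $v$ therefore have measure at most $2\theta|B|^{1-h}$. By (a), and by (b) applied to common neighborhoods, there is $0<\kappa\le1$ with $\kappa\succeq1$ such that
\begin{equation}\label{e-kappa}
K\ge\kappa\quad\mbox{outside a set of measure }O^*(\theta).
\end{equation}

Next, $\Gamma^+=\{L\ge\kappa\rho/8\}$ is $(\kappa\rho/8)$-spread. Given $B$, all $v$ outside a set of measure $O^*(\theta|B|^{-h})$ satisfy
$$
|\Gamma(v)\cap B|\ge\rho|B|,\qquad|\{x:K(v,x)<\kappa\}|\le\rho|B|/2,\qquad|(\Phi_21_B)(v)|\le\kappa\rho|B|/4 .
$$
For such $v$, (\ref{e-KL}) gives $\int_BL(v,\cdot)\ge\kappa\rho|B|/4$. Since $L\le1$, it follows that $|\Gamma^+(v)\cap B|\ge\kappa\rho|B|/8$.

\medskip\noindent{\em Step 2: a pointwise identity.}
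Let $w'=L/\max(K,\kappa)$. Then $w'=O^*(1)$ everywhere, and $w'\succeq1$ on $\Gamma^+$. Consider
$$
\Theta=(S_{L/K}-1)\prod_{i<j}K(x_i,x_j),
$$
read as a polynomial in the values of $K$ and $L$. It is tame. In the integral $\int\Theta\cdot\Theta$, replace the occurrences of $L$ in the first factor by $wK$, one at a time. By $(\star)$ each replacement costs $O^*(\theta)$. The result is $\int\Phi\,\Theta\prod_{i<j}K(x_i,x_j)=O^*(\theta)$. Thus $\|\Theta\|_2^2\preceq\theta$, and (\ref{e-kappa}) yields
\begin{equation}\label{e-point}
\|S_{w'}-1\|_1\preceq\theta^{1/2}.
\end{equation}

\medskip\noindent{\em Step 3: $w'$ is close to $1$.}
Fix $v,v'$ with $|\Gamma^+(v)\cap\Gamma^+(v')|\ge(\kappa\rho/8)^2$, and put $\phi=w'(v,\cdot)-w'(v',\cdot)$. For $x=(x_2,\ldots,x_h)$, changing $w'(v,x_j)$ to $w'(v',x_j)$ for one $j$ at a time gives
$$
I(x):=S_{w'}(v,x)-S_{w'}(v',x)=\sum_{j=2}^h\phi(x_j)Q_j(x).
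$$
Here $h!Q_j$ is a nonempty sum of products of values $w'(x_k,x_l)$, and of values $w'(v,x_k)$, $w'(v',x_k)$ with $k\ne j$. So $Q_j=O^*(1)$ always. Moreover, $Q_j\succeq1$ if $x$ is a $\Gamma^+$-clique and all $x_k$ with $k\ne j$ lie in $\Gamma^+(v)\cap\Gamma^+(v')$.

Exchanging $v$ and $v'$ if necessary, we find $X\subseteq\Gamma^+(v)\cap\Gamma^+(v')$ with $|X|\succeq1$ on which $\phi\ge0$. Split $X$ into halves $X_0,X_1$ with $\phi\le\mu$ on $X_0$ and $\phi\ge\mu$ on $X_1$, for some $\mu\ge0$. On every $\Gamma^+$-clique in $X_1$ we have $I\succeq\mu$. By (b), $\mu\preceq\|I\|_1$.

For all $x_2$ outside a set of measure $O^*(\theta)$ we have $|\Gamma^+(x_2)\cap X_0|\succeq1$. By (b), the $\Gamma^+$-cliques $(x_3,\ldots,x_h)$ in this set have measure $\succeq1$, and for each of them $|\phi(x_2)|\preceq|I(x)|+\mu$. Integrating, we get $\|\phi\|_1\preceq\|I\|_1+\theta$.

Now average over $v,v'$, using (a) and (\ref{e-point}). This gives $\int|w'(v,y)-w'(v',y)|\preceq\theta^{1/2}$. As $w'$ is symmetric, its mean $t$ satisfies $\|w'-t\|_1\preceq\theta^{1/2}$. We have $t>0$, because $w'\succeq1$ on a set of measure $\succeq1$ and $\theta$ is small. By (\ref{e-point}), $|t-1|\le|t^r-1|\preceq\theta^{1/2}$. Hence $\|L-K\|_1\preceq\theta^{1/2}$, and (\ref{e-KL}) gives
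\begin{equation}\label{e-fK}
\|fK\|\preceq\theta^{1/2},
\end{equation}
where $fK$ is the pointwise product.

\medskip\noindent{\em Step 4: removing the weight $K$.}
Fix $B$ with $|B|\ge1/2$. Let $t(v)$ be the mean of $w(v,\cdot)$ on $B$, and let $a(v)$ be the sign of $t(v)-1$. Let $P(v,x)$ be obtained from $S_w(v,x)$ by replacing every factor $w(x_i,x_j)$ with $2\le i,j\le h$ by $1$. The functions
$$
Y(x)=\int a(v)(P(v,x)-1)\,dv,\qquad\Omega(x)=\prod_{2\le i<j\le h}K(x_i,x_j)
$$
are tame, so $\int\Phi(v,x)a(v)\Omega(x)Y(x)=O^*(\theta)$. In this integral each factor $w(x_i,x_j)$ is accompanied by $K(x_i,x_j)$. By (\ref{e-fK}) and $(\star)$, replacing these factors by $1$ costs $O^*(\theta^{1/2})$. Thus $\int\Omega Y^2\preceq\theta^{1/2}$, and (\ref{e-kappa}) gives $\|Y\|_2\preceq\theta^{1/4}$.

Let $\Delta_1,\ldots,\Delta_h\ge1$ be the degrees of $H$. Then
$$
\int_{B^{h-1}}Y=\frac{|B|^{h-1}}h\sum_i\int a(v)\big(t(v)^{\Delta_i}-1\big)\,dv\ge2^{1-h}\|t-1\|_1 .
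$$
So $\|f1_B\|_1\preceq\theta^{1/4}$ whenever $|B|\ge1/2$. Taking complements gives the same bound for all $B$. Every test function is an average of differences of indicator functions, so $\|f\|\preceq\theta^{1/4}$.
\endpf

The proof of Lemma \ref{l-loc} needs two estimates. For a graph $F$, an {\em $F$-integral} is an expression $\int\prod_{ij\in E(F)}f(x_i,x_j)\prod_ig_i(x_i)$ with test functions $g_i$. We ignore isolated vertices when describing $F$, since they contribute factors of absolute value at most $1$. Yue \cite{Yue} proved the first estimate with exponent $5/4$, which would also suffice. We include a short proof.

\begin{lemma}\label{l-second}
If $F$ has at most $2h$ vertices and at least one edge, and is neither a star nor a clique, then every $F$-integral is $O^*(\|f\|^{3/2})$.
\end{lemma}
{\bf Proof:}
If $F$ is disconnected, apply $(\star)$ to two components. Otherwise $F$ has an induced path $ijk$, and an edge that misses $j$. Let $T(x)$ be the integral with $x_j=x$ held fixed. By $(\star)$, $|T(x)|\preceq\|f\|$ for every $x$.

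Let $z$ stand for the variables other than $x_i,x_j,x_k$. Since $ik$ is not an edge, there are test functions $a_z,b_z$ with
$$
|T(x)|\preceq\int|(fa_z)(x)(fb_z)(x)|\,dz\le R(x)^2,\qquad R(x)^2:=\int\big((fa_z)(x)^2+(fb_z)(x)^2\big)\,dz .
$$
Now $R(x)$ is the norm of $\int f(x,y)\varphi(y)\,dy$, where $\varphi(y)=(a_z(y),b_z(y))_z$ has norm at most $\sqrt2$ in $L^2\oplus L^2$. So (\ref{e-gro}) gives $\int R=O(\|f\|)$. The geometric mean of our two bounds is $|T|\preceq\|f\|^{1/2}R$, and we integrate over $x$.
\endpf

\begin{lemma}\label{l-sparse}
Let $Z$ be a bounded function on $[0,1]^2$ with $|Z[a,b]|\le\eta$ for all test functions $a,b$ of $L^1$ norm at most $\beta$. Let $(a,b)$ be a random pair of test functions with $\Ex|a(x)|,\Ex|b(x)|\le\gamma$ for every $x$, and $\Ex\|a\|_1^2,\Ex\|b\|_1^2\le\gamma^2$, where $\gamma>0$. Then
$$
\Ex Z[a,b]=O\big(\eta(\gamma/\beta+\gamma^2/\beta^2)\big).
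$$
\end{lemma}
{\bf Proof:}
By scaling, $\|Z\|\le\eta/\beta^2$, and all bounded $A,B$ satisfy
\begin{equation}\label{e-scale}
|Z[A,B]|\le\eta\,(\|A\|_\infty+\|A\|_1/\beta)(\|B\|_\infty+\|B\|_1/\beta).
\end{equation}
If $\gamma\ge\beta$, the lemma follows from this and the Cauchy--Schwarz inequality. Otherwise let $k=\lfloor\beta/\gamma\rfloor$. Take $k$ independent copies $(a_i,b_i)$ of the pair and independent uniform signs $\sigma_i$, and put $A=\sum\sigma_ia_i$ and $B=\sum\sigma_ib_i$. Then $\Ex Z[A,B]=k\,\Ex Z[a,b]$, so it suffices to show that $\Ex Z[A,B]=O(\eta)$.

Write $A=A'+A''$, where $A'$ is $A$ truncated to $[-2,2]$, and split $B$ in the same way. Since $\Ex\|A'\|_1^2,\Ex\|B'\|_1^2\le\beta^2$, inequality (\ref{e-scale}) gives $|\Ex Z[A',B']|\le9\eta$.

For every $x$ we have $\Ex A(x)^2\le k\gamma\le\beta$. Let $N$ be a sum of $k$ Bernoulli variables that, given the $a_i$, are independent with means $|a_i(x)|$. By Jensen's inequality,
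$$
\Ex A''(x)^2\le\Ex(N-2)_+^2\le\Ex N(N-1)(N-2)\le(k\gamma)^3\le\beta^3 .
$$
The same bounds hold for $B$. Apply (\ref{e-gro}) in the Hilbert space of square-integrable random variables. Each of $|\Ex Z[A'',B]|$ and $|\Ex Z[A',B'']|$ is at most $2(\eta/\beta^2)\beta^{3/2}\beta^{1/2}=2\eta$.
\endpf

\noindent{\bf Proof of Lemma \ref{l-loc}:}
Put $\varepsilon=\|f\|$ and $d=f1$, and note that $\|\Phi_2\|\le\eta/\beta^2$. Let $a,b$ be test functions. Expanding $w=1+f$ shows that $\Phi_2[a,b]$ is the average, over ordered pairs $(i,j)$ of distinct vertices of $H$, of a sum of $F$-integrals. The sum runs over the nonempty sets $F\subseteq E(H)$, with $a$ placed at $i$, $b$ at $j$, and $1$ elsewhere.

\medskip\noindent{\em Single edges.}
Their total contribution ${\cal L}(a,b)$ satisfies
$$
\frac{h(h-1)}r{\cal L}(a,b)=2f[a,b]+2(h-2)\Big(f[a,1]\int b+f[1,b]\int a\Big)+(h-2)(h-3)f[1,1]\int a\int b .
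$$
Taking $a=b=1$ determines $f[1,1]$, taking $b=1$ then determines $f[a,1]$, and the general case determines $f[a,b]$. Hence
\begin{equation}\label{e-lin}
\varepsilon=O\big(\sup_{a,b}|{\cal L}(a,b)|\big).
\end{equation}

\medskip\noindent{\em Stars with at least two edges.}
Let $\Delta=\max\Delta_i$ and $m=|d|+|fa|+|fb|$. A star with $k$ edges contributes at most $\int m^k$ in absolute value, where $2\le k\le\Delta$.

In the expansion of $(\Phi_2g)(x)$, the root $x$ is placed at $i$. By $(\star)$, every $F$ having an edge that misses $i$ contributes $O^*(\varepsilon)$, for every $x$. Summing the remaining terms gives, pointwise,
\begin{align*}
\Phi_21&=\frac1h\sum_i\big((1+d)^{\Delta_i}-1\big)+O^*(\varepsilon),\\
\Phi_2g&=\frac{fg}{h(h-1)}\sum_i\Delta_i(1+d)^{\Delta_i-1}+O^*(\varepsilon)\qquad\mbox{if }\int g=0\mbox{ and }|g|\le2 .
\end{align*}
Let $\tau\preceq\varepsilon$ bound the two error terms. We have $\tau\le1$, since $\varepsilon$ is small. Put
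$$
e=|\Phi_21|+|\Phi_2(a-{\textstyle\int}a)|+|\Phi_2(b-{\textstyle\int}b)|,
$$
so that $\int e\le5\|\Phi_2\|$. We claim that $m+m^\Delta=O(e+\tau)$ pointwise.

As $d\ge-1$, all summands in the first identity have the sign of $d$, which gives $|d|+|d|^\Delta=O(e+\tau)$. Also $|fa|,|fb|\le d+2$, because $|f|\le f+2$. Where $|d|\ge1/2$ we therefore have $m=O(|d|)$, and the claim follows. Where $|d|<1/2$ we have $m=O(1)$, and the two identities give $m=O(e+\tau)$. This proves the claim.

It follows that $m^k=O(e)$ where $e\ge\tau$, and $m^k=O(\tau m)$ elsewhere. Since $\int m\le3\varepsilon$, the stars contribute $O(\eta/\beta^2)+O^*(\varepsilon^2)$.

\medskip\noindent{\em Cliques on $s$ vertices, $3\le s\le\omega$.}
At most two vertices carry a nonconstant test function. So it suffices to bound
$$
T=\int f(x,y)J(x,y)a(x)b(y),\qquad J(x,y)=\int\prod_{k<l}f(z_k,z_l)\prod_kf(x,z_k)f(y,z_k)\,dz
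$$
for arbitrary test functions $a,b$, where $z\in[0,1]^{s-2}$. The set $\{|d|>1\}$ has measure at most $\varepsilon$. With $x$ or $y$ held fixed, the integral is $O^*(\varepsilon)$ by $(\star)$. At a cost of $O^*(\varepsilon^2)$ we may thus assume that $a$ and $b$ vanish on this set.

Expand $\Phi_2$ in $T'=\int\Phi_2(x,y)J(x,y)a(x)b(y)$. The terms with $F=\{ij\}$ add up to $2rT/(h(h-1))$. Any other $F$ has an edge with an endpoint outside $\{i,j\}$. After gluing to $J$, this endpoint is not adjacent to $z_1$, and this edge misses the center of the path $xz_1y$. So the glued graph, which is simple, is neither a clique nor a star. Lemma \ref{l-second} gives
$$
T=O(|T'|)+O^*(\varepsilon^{3/2}).
$$

Put $\gamma=p^{s-2}$, define the test functions $a_z(x)=\gamma a(x)\prod_kf(x,z_k)$ and $b_z(y)=\gamma b(y)\prod_kf(y,z_k)$, and let $d\nu=\prod_{k<l}|f(z_k,z_l)|\,dz$. Then $T'=\gamma^{-2}\int\Phi_2[\pm a_z,b_z]\,d\nu$, with a sign depending on $z$. We claim that
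$$
\int d\nu=O(1),\qquad\int|a_z(x)|\,d\nu=O(\gamma)\ \mbox{ for all }x,\qquad\int\|a_z\|_1^2\,d\nu=O(\gamma^2),
$$
and likewise for $b_z$. To see this, bound each $|f|$ by $f+2$ and expand. By $(\star)$, a term containing a factor $f$ on two integrated variables is $O^*(\varepsilon)$, hence $O(1)$. The other terms are constants, except in the second estimate. There they add up to $O((d(x)+2)^{s-2})$, which is $O(1)$ wherever $a(x)\ne0$.

Divide $\nu$ by a constant, and complete it to a probability measure by an atom at which both functions are zero. Lemma \ref{l-sparse}, with $O(\gamma)$ in place of $\gamma$, now gives $T'=O\big(\eta(\beta^{-2}+(\beta\gamma)^{-1})\big)$.

\medskip
All remaining $F$ contribute $O^*(\varepsilon^{3/2})$ by Lemma \ref{l-second}. Inserting these estimates and $|\Phi_2[a,b]|\le\eta/\beta^2$ in (\ref{e-lin}), we obtain
$$
\varepsilon=O\big(\eta(\beta^{-2}+p^{2-\omega}\beta^{-1})\big)+O^*(\varepsilon^{3/2}).
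$$
The last term is at most $\varepsilon/2$, since $\varepsilon$ is small.
\endpf

\section{Proof of sharpness}

It is enough to construct graphons. Every graphon is a limit of graphs $G_n$ in the cut distance \cite{Lo2}. Suppose that $|\Phi[u,\ldots,u]|\le\eta$ whenever $0\le u\le1$ and $\int u=\alpha$, where $\eta>0$. By $(\star)$, the graphs $G_n$ eventually satisfy ${\cal P}_{H,\alpha}(2p^r\alpha^{-h}\eta)$. Hence, for every measurable $U$,
\begin{equation}\label{e-transfer}
\epsilon_H(p,\alpha,2p^r\alpha^{-h}\eta)\ge\tfrac12p\,|f[1_U,1_U]| .
\end{equation}
Writing $u=1-g$ with $\int g=\beta$ and expanding, we also see that
\begin{equation}\label{e-van}
\Phi_{j-1}=0\quad\mbox{implies}\quad\Phi[u,\ldots,u]=O(\beta^j\|\Phi\|_\infty).
\end{equation}

The two terms of $\Lambda$ come from different examples, and Theorem \ref{t-main}(ii) is the combination of the next two lemmas. When $\omega=2$ or $p>1/2$, the first term of $\Lambda$ dominates up to a constant factor and the first lemma suffices.

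\begin{lemma}\label{l-two}
There are $c=c(H)>0$ and $c'=c'(H,p)>0$ such that $\epsilon_H(p,\alpha,\delta)\ge c\,\alpha^hp^{1-r}\beta^{-2}\delta$ whenever $0<\delta\le c'\beta^2$.
\end{lemma}
{\bf Proof:}
Let $\sigma$ equal $1$ on $U=[0,1/2]$ and $-1$ elsewhere, and let $0<t\le1-p$ be sufficiently small. The density $M$ of $H$ in $1+t\sigma(x)\sigma(y)$ satisfies $1\le M\le1+O(t^2)$. Take $W=pM^{-1/r}(1+t\sigma(x)\sigma(y))$. By symmetry $\Phi_1$ is constant, and by the choice of $M$ it is zero. As $\|\Phi\|_\infty=O(t)$, (\ref{e-van}) allows us to take $\eta$ to be a constant multiple of $t\beta^2$. Since $f[1_U,1_U]\ge t/8$, the lemma follows from (\ref{e-transfer}).
\endpf

\begin{lemma}\label{l-polar}
There is $c=c(H)>0$ such that, if $\omega\ge3$ and $p\le1/2$, then $\epsilon_H(p,\alpha,\delta)\ge c\,\alpha^hp^{3-r-\omega}\beta^{-1}\delta$ for arbitrarily small $\delta>0$.
\end{lemma}
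{\bf Proof:}
Fix a prime $q$ with $1/(2p)<q\le1/p$, and a nontrivial additive character $\chi$ of $\mathbb F_q$. On $V=\mathbb F_q^m\times\mathbb F_q^m$, consider the quadratic form $Q(x',x'')=x'\cdot x''$ and its nondegenerate bilinear form $\langle x,y\rangle=Q(x+y)-Q(x)-Q(y)$. We let $m\to\infty$ with $q$ and $\alpha$ fixed, and put $\lambda=q^{-m}$.

We work on $X=\{x:Q(x)=0\}$ with the uniform probability measure, in place of $[0,1]$. Note that $|X|=q^{2m-1}+q^m-q^{m-1}$. For $\xi\in V$ and $x\in X$, define
$$
\psi(\xi,x)=\sum_{c\ne0}\chi(c\langle\xi,x\rangle)=q\,1_{\langle\xi,x\rangle=0}-1 .
$$
For $a\ne0$ we have $\sum_{x\in V}\chi(aQ(x))=q^m$. Completing the square gives, for $\xi\ne0$,
\begin{equation}\label{e-gauss}
\sum_{x\in X}\chi(\langle\xi,x\rangle)=q^{m-1}\big(q\,1_{Q(\xi)=0}-1\big).
\end{equation}
Thus $\psi1=o(1)$ uniformly on $V\setminus\{0\}$, and $\psi1$ takes a single value $(1+o(1))(q-1)^2\lambda$ on $X\setminus\{0\}$. By Parseval's identity, for every function $u$ on $X$,
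\begin{equation}\label{e-pars}
\sum_{\xi\in V}(\psi u)(\xi)^2\le q^3\|u\|_2^2 .
\end{equation}
In particular, $\psi$ has operator norm at most $q^2\lambda$ on $L^2(X)$.

Let $0\le u\le1$ have mean $\alpha$, and put $u_0=u-\alpha$, so that $\|u_0\|_2^2\le\beta$. For a graph $F$ without isolated vertices, let $t(F)=\int\prod_{ij\in E(F)}\psi(x_i,x_j)\prod_iu(x_i)$. All estimates below are uniform in $u$.

If $F$ is not a clique, then it is disconnected or has an induced path on three vertices. In either case the operator norm can be used twice, and $t(F)=O_{H,q}(\lambda^2)=o(\lambda)$. For cliques we claim that
\begin{equation}\label{e-clique}
t(K_s)=\alpha^s(q-1)^s\lambda+O(q^2\beta\lambda)\qquad(2\le s\le\omega)
\end{equation}
for all large $m$. For $s=2$ this follows from $\psi[1,1]=(q-1)^2\lambda+o(\lambda)$, $\psi[1,u_0]=o(\lambda)$ and $|\psi[u_0,u_0]|\le q^2\beta\lambda$.

For $s\ge3$, expand $t(K_s)$ as the sum of the integrals of $\chi(\sum_{i<j}c_{ij}\langle x_i,x_j\rangle)\prod_iu(x_i)$ over all choices of nonzero $c_{ij}=c_{ji}$. Suppose that $c_{ik}c_{jl}\ne c_{il}c_{jk}$ for some distinct $i,j,k,l$. Then the phase pairs $(x_i,x_j)$ with $(x_k,x_l)$ through a nondegenerate bilinear form on $V^2$. Fixing the other variables and applying Parseval's identity bounds the term by $q^4\lambda^2=o(\lambda)$.

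In all other terms, $a=c_{1j}c_{1k}/c_{jk}$ does not depend on the distinct indices $j,k>1$. So $c_{ij}=ac_ic_j$, with $c_1=1$ and $c_j=c_{1j}/a$ for $j>1$. Each such array arises from exactly $q-1$ choices of nonzero $a,c_1,\ldots,c_s$. Since $Q(x_i)=0$, the character equals $\chi(aQ(y))$ with $y=\sum c_ix_i$. Moreover,
$$
\chi(aQ(y))=\lambda\sum_{\xi\in V}\chi\big(-aQ(\xi)+a\langle\xi,y\rangle\big).
$$
Summing over the $c_i$ and then over $a$, we obtain
$$
t(K_s)=\lambda\sum_{\xi\in V}\frac{q\,1_{Q(\xi)=0}-1}{q-1}\,(\psi u)(\xi)^s+o(\lambda).
$$
The term $\xi=0$ is $\alpha^s(q-1)^s\lambda$. So (\ref{e-clique}) follows once we show that $\sum_{\xi\ne0}|(\psi u)(\xi)|^s=O(q^2\beta)$.

On $V\setminus\{0\}$ we have $|\psi u|\le1+o(1)$ and $\psi u=\psi u_0+o(1)$. Also $\psi u$ is constant on the $q-1$ nonzero points of each line through $0$. Fix an integer $k$, and choose nonzero representatives $\xi_1,\ldots,\xi_k$ of the $k$ lines on which $|\psi u|$ is largest. By (\ref{e-gauss}), the Gram matrix of the functions $\psi(\xi_i,\cdot)$ is $(q-1)I+o(1)$. Hence $\sum_i(\psi u_0)(\xi_i)^2\le q\beta+o(1)$, and these lines contribute at most $q^2\beta+o(1)$. At all other points $(\psi u)^2\le q^3/k$ by (\ref{e-pars}). Since $s\ge3$, those points contribute $O(q^3(q^3/k)^{1/2})$, which is at most $\beta$ if $k$ is chosen large. This proves (\ref{e-clique}).

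Let $n_s$ be the number of $s$-vertex cliques in $H$, so $n_2=r$. On $X\times X$ put
$$
M=1+\lambda\sum_{s=2}^\omega n_s(q-1)^s,\qquad W=pM^{-1/r}(1+\psi).
$$
This is a graphon, because $1+\psi\in\{0,q\}$ and $pq\le1$. Expanding the density of $H$ over its edge subsets and using (\ref{e-clique}) gives $\Phi[u,\ldots,u]=O(q^2\beta\lambda)$. On the other hand,
$$
f[1,1]=M^{-1/r}\big(1+(q-1)^2\lambda+o(\lambda)\big)-1=-\frac\lambda r\sum_{s=3}^\omega n_s(q-1)^s+o(\lambda).
$$
By (\ref{e-transfer}), with $\delta$ a constant multiple of $\alpha^{-h}p^rq^2\beta\lambda$, we get $\epsilon_H(p,\alpha,\delta)\ge p(q-1)^\omega\lambda/(3r)$ for all large $m$. Since $q-1\ge q/2>1/(4p)$ and $\delta\to0$, the lemma follows.
\endpf

\noindent{\bf Proof of Theorem \ref{t-thr}:}
Let $\ell$ be the least $j$ such that the only graphon with $\Phi_j=0$ almost everywhere is the constant $p$. By $(\star)$, the quantities $\|\Phi_j\|$ and $\|f\|$ are continuous in the cut distance. So Lemma \ref{l-glob} extends to all graphons, and $\ell\le h$. The example in Lemma \ref{l-two} shows that $\ell\ge2$.

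The space of graphons is compact in the cut distance \cite{Lo2}. Hence there is $c_0=c_0(H,p)>0$ such that $\|\Phi_\ell\|\le c_0$ makes $\|f\|$ small enough for Lemma \ref{l-loc}. By Lemma \ref{l-red}, this holds for all large graphs satisfying ${\cal P}_{H,\alpha}(\delta)$ when $\delta\le c\beta^\ell$. In this range Lemma \ref{l-loc} gives $\epsilon_H(p,\alpha,\delta)=O_{H,p}(\delta/\beta^2)$, and Lemma \ref{l-two} gives the matching lower bound.

By the minimality of $\ell$, some graphon other than $p$ has $\Phi_{\ell-1}=0$. Its kernel $f$ is symmetric and nonzero, so $f[1_U,1_U]\ne0$ for some $U$. Now (\ref{e-van}) and (\ref{e-transfer}) show that $\epsilon_H(p,\alpha,\delta)$ is bounded away from $0$ when $\delta\ge C\beta^\ell$.

If $H$ is a clique, then $\Phi_2=0$ says that the density of $H$ rooted at each edge is the constant $p^r$. Li and Liu \cite[Theorem 1.1]{LL} proved that a graphon in which all edge-rooted densities of $H$ are constant and positive is itself constant; the case of triangles is due to Reiher and Schacht \cite{RS}. Hence $\ell=2$.

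Finally, let $H=K_{1,3}$ and $p\le1/2$, and take $W=p(1-\sigma(x)\sigma(y))$ with $\sigma$ as in Lemma \ref{l-two}. In the expansion of $\Phi$, the three single edges cancel the three two-edge paths. This leaves $\Phi=-\sigma(x_1)\sigma(x_2)\sigma(x_3)\sigma(x_4)$, so $\Phi_3=0$ and $\ell=4$.
\endpf

\end{document}
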